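\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Serv}{\mathrm{Serv}}
\newcommand{\Ab}{\mathrm{Ab}}

\begin{document}

\title{A Short Proof of the Threshold Limit for SRPT\\ in Many-Server Queues with Abandonment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong and Ibrahim showed that the overloaded $M/GI/s+GI$ queue under shortest-remaining-processing-time (SRPT) scheduling has a simple many-server limit. Customers whose service times lie below a threshold are served with vanishing delay, and the others abandon. We give a short proof of this theorem by counting service completions since the last time at which a waiting customer could still have met a given deadline. The proof needs no coupled loss system, no matching of customers, and no Erlang formula. Its probabilistic tools are Little's law and elementary properties of the Poisson process. It also covers patience times that are bounded away from zero, a case that the theorem includes but that the waiting-time argument in the original preprint does not reach.
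\end{abstract}

\section{Introduction}

This paper concerns a queue with many servers, impatient customers, and service times that are known on arrival. Under the SRPT discipline, the servers always work on the customers who are closest to finishing. With one server and no abandonment, this rule is optimal \cite{schrage}. With many servers and more work than they can handle, the natural questions are which customers get served and how long they wait.

Dong and Ibrahim \cite{DI} answered both questions in the many-server limit. Choose a threshold $\tau$ so that the customers with service times up to $\tau$ bring exactly as much work as the servers can process. In steady state, asymptotically, these customers are served with no delay, while all others wait until their patience runs out.\footnote{Statement numbers and comments on proofs refer to the arXiv version of \cite{DI}. We have not seen the proofs in the journal version.}

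\medskip
\noindent\textbf{What does this paper do?} We derive the full theorem from one observation. Fix a deadline, and look back to the last time at which some waiting customer could still have met it. The $s$ customers then in service all meet the deadline. So does every later arrival whose service time permits it.

We use this observation twice. First, it shows that SRPT completes at least as many customers as any schedule in which nobody waits. Together with the capacity constraint, this identifies the customers who are served. Second, it shows that if many more than $s$ of those customers are present now, then even more were present a short while ago. Stationarity rules this out, and Little's law then leaves no room for waiting.

\medskip
\noindent\textbf{Where does the difficulty lie?} A customer with a long service time can, after partial service, take priority over one with a short service time. The short customers therefore do not form a queue of their own. Counting completions avoids this problem, because the original service times of the $s$ customers in service do not enter the count. A separate difficulty is that being served does not imply a short wait. If every patience time exceeds one, then rare abandonment does not by itself exclude delays of one half.

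\medskip
\noindent\textbf{Literature review.} The theorem is due to \cite{DI}, which contains the only earlier proof known to us. We keep its plan for the probability of service, which is to bound the throughput from below and then invoke the capacity constraint. The same authors study a nonpreemptive policy with noisy service-time estimates in \cite{DI2}.

Our sample-path argument has precedents in deterministic scheduling, and we claim no novelty for the device of looking back in time. With zero patience, SRPT becomes the greedy interval-scheduling rule of Faigle and Nawijn \cite{FN} and Carlisle and Lloyd \cite{CL}, and Proposition \ref{prop:count} below reduces to the optimality of that rule. Phillips, Stein and Wein \cite{PSW} and Sitters \cite{sitters} compare the completions of multiserver SRPT with those of other schedules, without abandonment. As we recall it, the argument in \cite{sitters} also cuts time backwards at moments when a job last waited. Leonardi and Raz \cite{LR} and Grosof, Scully and Harchol-Balter \cite{GSH} look back to the last time at which few short jobs were present. They fix a bound on remaining service times and track work, whereas we fix a deadline and count customers.

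\medskip
\noindent\textbf{Paper organization.} Section \ref{model} sets up the model. Section \ref{asymp} develops the sample-path argument and states the theorem. Section \ref{comp} compares the two proofs, and section \ref{conc} concludes. The theorem is proved in Appendix \ref{app:thm}, and two by-products in Appendix \ref{app:extra}.

\section{Modeling Setup}\label{model}

We use the model and the scaling of \cite{DI}, with no additional assumptions.

\subsection{Model Description}

Customers arrive at the points $a_i$ of a Poisson process of rate $\lambda$ on $\mathbb{R}$. Customer $i$ has a service time $S_i$, with cdf $G$ and mean $1/\mu$, and a patience time $T_i$, with cdf $F$ and mean $1/\theta$. Both distributions have densities and finite means. All these times are independent of each other and of the arrivals.

At every moment, the $s$ customers with the smallest remaining service times are in service (all customers, if fewer are present), and the rest wait. Ties are broken by order of arrival. A customer abandons when her accumulated waiting time reaches $T_i$. We call her \emph{served} if she eventually completes service. Sample paths are right-continuous.

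Customer $i$ has left by time $a_i+S_i+T_i$. The system is therefore empty whenever the $M/GI/\infty$ queue with holding times $S_i+T_i$ is empty, which happens at arbitrarily early times. Running the dynamics from such times defines the steady state on the whole time axis. Bounded time intervals contain finitely many events.

We write $S$, $T$ and $W$ for the service time, patience time and total waiting time of a typical arrival in steady state. The events that she is served and that she abandons are denoted by $\Serv$ and $\Ab$. Thus $W\le T$, with equality on $\Ab$. We abbreviate $\E[Y\one_A]$ to $\E[Y;A]$.

Suppose that each customer $i$ is assigned a duration $H_i\ge0$ by a time-invariant rule. Little's law (see, e.g., \cite{BB}) states that
\begin{equation}\label{eq:little}
N[H]:=\#\{i: a_i<0\le a_i+H_i\}\quad\text{has mean}\quad\lambda\,\E[H].
\end{equation}
If $H_i$ is a function of $(S_i,T_i)$ alone, then $N[H]$ is a Poisson variable. We also use the standard facts that Poisson arrivals see time averages (PASTA) and that service completions occur at rate $\lambda\PP(\Serv)$.

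\subsection{Many-Server Overloaded Regime}

We let $\lambda,s\to\infty$ with $G$, $F$ and $\rho=\lambda/(s\mu)>1$ fixed, and suppress $\lambda$ from the notation. The ratio $\kappa:=s/\lambda<\E[S]$ is then constant. The threshold $\tau$ is defined by
\begin{equation}\label{eq:tau}
\E[S;S\le\tau]=\kappa.
\end{equation}
A solution exists because $G$ is continuous, and $0<G(\tau)<1$. All solutions give the same event $\{S\le\tau\}$ up to a null set, so we may take the smallest. Then $\PP(x<S\le\tau)>0$ for every $x<\tau$.

\section{Asymptotic Analysis}\label{asymp}

We begin with a fixed sample path. The SRPT rule enters the proof only through Lemma \ref{lm:last}.

\subsection{The Last Wait Before a Deadline}

For a customer $i$ present at time $t$, let $e_i(t)$ be $t$ plus her remaining service time. This is when she will finish if she never waits again. It stays constant while she is in service, and on arrival it equals $c_i:=a_i+S_i$. For a deadline $u$, define
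\[
\sigma(u):=\sup\{t:\text{some customer $i$ is waiting at time $t$ and has } e_i(t)<u\}\in[-\infty,u].
\]

\begin{lemma}\label{lm:last}
Let $\sigma=\sigma(u)$.
\begin{enumerate}
\item[(i)] A customer $i$ who is present at a time $t\ge\sigma$ with $e_i(t)<u$ completes service at time $e_i(t)$.
\item[(ii)] If $\sigma>-\infty$, then at least $s$ customers who arrived before $\sigma$ complete service in $[\sigma,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the set whose supremum is $\sigma$. By right-continuity, $J$ has no largest element, so all its points lie strictly before $\sigma$. If the customer in (i) waited at or after time $t$, the first such moment would belong to $J$. This proves (i).

For (ii), choose $t\in J$ so that no event occurs in $(t,\sigma)$. Some customer $i$ with $e_i(t)<u$ is waiting at time $t$. Under SRPT, there are then $s$ customers $j$ in service, each with $e_j(t)\le e_i(t)<u$. They stay in service until $\sigma$. Each of them completes at time $e_j(t)\in[\sigma,u)$, either because $e_j(t)=\sigma$ or by (i).
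\end{proof}

Call a set $I$ of customers \emph{feasible} if no time belongs to more than $s$ of the intervals $(a_i,c_i]$, $i\in I$. In other words, $s$ servers could serve all of $I$ with no waiting. Let $D(u)$ be the number of service completions under SRPT in $[0,u)$.

\begin{proposition}\label{prop:count}
For every feasible set $I$ and every $u>0$,
\[
D(u)\ge D_I(u):=\#\{i\in I: a_i\ge0,\ c_i<u\}.
\]
\end{proposition}

\begin{proof}
We use induction on the integer $D(u)$. Let $\sigma=\sigma(u)$. If $\sigma\le0$, the claim follows from Lemma \ref{lm:last}(i). If $\sigma>0$, let $n=\#\{i:a_i\ge\sigma,\ c_i<u\}$. Then
\[
D(u)\ge D(\sigma)+s+n\ge D_I(\sigma)+s+n\ge D_I(u).
\]
The first inequality is Lemma \ref{lm:last}. It gives $D(\sigma)<D(u)$, so the induction hypothesis yields the second. The third holds because at most $s$ members of $I$ have $a_i<\sigma\le c_i$.
\end{proof}

\subsection{Asymptotic Performance}

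The following is the main theorem of \cite{DI}. Its proof is given in Appendix \ref{app:thm}.

\begin{theorem}[Dong and Ibrahim]\label{thm:main}
In the steady-state $M/GI/s+GI$ queue under SRPT, as $\lambda\to\infty$ with $\rho>1$ fixed,
\begin{enumerate}
\item[(a)] $\PP(\Serv\mid S\le\tau)\to1$ and $\PP(\Serv\mid S>\tau)\to0$;
\item[(b)] $\E[W\mid\Serv]\to0$ and $\E[W\mid S\le\tau]\to0$;
\item[(c)] $\E[W\mid\Ab]\to1/\theta$ and $\E[W\mid S>\tau]\to1/\theta$;
\item[(d)] $\E[W]\to(1-G(\tau))/\theta$.
\end{enumerate}
\end{theorem}

The proof has two by-products, which the theorem does not rely on. The first is the asymptotic throughput optimality of SRPT, also due to \cite{DI}. The second sharpens part (b): with probability tending to one, a short customer does not wait at all.

\begin{proposition}\label{prop:extra}
\leavevmode
\begin{enumerate}
\item[(i)] The steady-state throughput of any discipline is at most $\lambda G(\tau)$, and that of SRPT is $\lambda G(\tau)-o(\lambda)$.
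\item[(ii)] Under SRPT, $\PP(W>0\mid S\le\tau)\to0$.
\end{enumerate}
\end{proposition}

\section{Comparison to the Original Proof}\label{comp}

\subsection{The Probability of Service}

The proof of part (a) in \cite{DI} has three steps. First, the SRPT queue is coupled with a two-class preemptive loss system, and a matching between their customers is maintained through a three-case analysis with rematching. Proposition \ref{prop:count} replaces this step. It also implies the resulting throughput comparison (Proposition 1 of \cite{DI}), since the customers served by a loss system form a feasible set.

Second, the loss system is evaluated through the insensitivity of Erlang's formula and an integral representation of that formula at critical load. Since we may choose any feasible set, we choose one for which Chebyshev's inequality suffices.

Third, the limiting probability of service, as a function of the service time, is identified through an optimization problem. We condense that calculation into the single line \eqref{eq:NP}. It holds for each $\lambda$, so no limit has to be assumed to exist.

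\subsection{The Waiting Time}

Let $V$ be the time that the typical customer would wait if she alone were infinitely patient. In \cite{DI}, part (b) is deduced from part (a) by taking a patience density that is positive at zero. For such patience times the deduction is immediate, because
\[
\PP(\Ab\mid S\le\tau)\ge F(\varepsilon)\,\PP(V>\varepsilon\mid S\le\tau)\qquad\text{for all }\varepsilon>0.
\]
However, the law of $V$ depends on $F$ through the other customers. The conclusion therefore does not transfer to an $F$ that vanishes near zero, such as the Pareto distribution used in section 4 of \cite{DI}. Lemma \ref{lm:wait} below treats every $F$. It is the one step at which our proof is longer than the original, and the displayed bound can take its place whenever $F(\varepsilon)>0$ for all $\varepsilon>0$.

\section{Conclusions}\label{conc}

The threshold behavior of SRPT in overload follows from one property of its sample paths. After the last time at which a waiting customer could meet a deadline, $s$ earlier arrivals meet it, as do all later arrivals who can. Applied repeatedly, this property bounds the throughput from below. Applied once, in steady state, it shows that the delays of served customers vanish.

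\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:thm}

\subsection{Probability of Service}

Fix $x\in(0,\tau)$. Let $I$ consist of the customers $i$ with $S_i\le x$ for whom fewer than $s$ customers $j$ satisfy $S_j\le x$ and $a_j<a_i\le c_j$. This set is feasible: if $s+1$ of its intervals shared a point, the last of those customers to arrive would violate the condition.

By PASTA, an arrival belongs to $I$ with probability $G(x)p$, where $p=\PP(N[S\one_{\{S\le x\}}]<s)$. The Poisson variable here has mean $\lambda\E[S;S\le x]$, and $\E[S;S\le x]<\kappa=s/\lambda$. Hence $p\to1$ by Chebyshev's inequality. For $u>x$, the members of $I$ arriving in $[0,u-x)$ have $c_i<u$, so Proposition \ref{prop:count} gives
\[
\lambda u\,\PP(\Serv)=\E[D(u)]\ge\lambda(u-x)\,G(x)\,p.
\]
Divide by $\lambda u$. Letting $u\to\infty$, then $\lambda\to\infty$, and then $x\uparrow\tau$, we obtain
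\begin{equation}\label{eq:lower}
\liminf_{\lambda\to\infty}\PP(\Serv)\ge G(\tau).
\end{equation}

Let $\Delta$ be the event that exactly one of $\Serv$ and $\{S\le\tau\}$ occurs. The servers process work at rate at most $s$, so $\E[S;\Serv]\le\kappa$. As in the Neyman--Pearson lemma, this and \eqref{eq:tau} give
\begin{equation}\label{eq:NP}
\E\big[|S-\tau|;\Delta\big]=\E\big[(S-\tau)(\one_{\Serv}-\one_{\{S\le\tau\}})\big]\le\tau\big(G(\tau)-\PP(\Serv)\big).
\end{equation}
By \eqref{eq:lower}, the left side tends to zero. Thus $\limsup\PP(\Delta)\le\PP(|S-\tau|\le\varepsilon)$ for every $\varepsilon>0$. Since $G$ is continuous, $\PP(\Delta)\to0$, which is part (a). \qed

\medskip
The law of $(S,T)$ does not depend on $\lambda$, so it follows that
\begin{equation}\label{eq:ui}
\E[S+T;\Delta]\to0.
\end{equation}

\subsection{Waiting Times}

Parts (b)--(d) reduce to the following lemma.

\begin{lemma}\label{lm:wait}
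$\E[W;\Serv]\to0$.
\end{lemma}

\begin{proof}
For a random variable $Y$ that depends on $\lambda$, write $Y\lesssim y$ if $\PP(Y/\lambda>y+\varepsilon)\to0$ for every $\varepsilon>0$. Such bounds pass to finite sums and maxima. If $H$ is a fixed function of $(S,T)$ with $0\le H\le S+T$, then
\begin{equation}\label{eq:lln}
N[H\one_{\Serv}]\le N[H\one_{\{S\le\tau\}}]+N[H\one_\Delta]\lesssim\E[H;S\le\tau].
\end{equation}
Indeed, the first summand is Poisson, and the second has mean $o(\lambda)$ by \eqref{eq:little} and \eqref{eq:ui}.

Let $X(t)$ count the served customers who arrive before $t$ and complete service at or after $t$. This process is stationary, and $X(0)=N[(S+W)\one_{\Serv}]\le N[S+T]$. Hence there is a smallest number $m$ with $X(0)\lesssim m$, and it is finite. We will show that $m\le\kappa$.

Fix $x\in(0,\tau)$ and let $X^*=\max_{-x\le t\le0}X(t)$. Split $[-x,0]$ into $k$ equal intervals. On each of them, $X$ is at most its value at the left endpoint plus the number of arrivals in the interval. By stationarity, $X^*\lesssim m+x/k$ for every $k$. Therefore $X^*\lesssim m$.

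We claim that
\begin{equation}\label{eq:key}
X(0)\le A+\max\{X^*-s,\ B\},
\end{equation}
where $A=N[\min(S,x)\one_{\Serv}]$ and $B=N[(S+T)\one_{\{S>x\}}\one_{\Serv}]$. Let $\sigma=\sigma(0)$, and consider a customer $i$ counted in $X(0)$ but not in $A$. She has $a_i+\min(S_i,x)<0$ and does not finish before time $0$.

\smallskip
\noindent\textbf{Case I: $\sigma\ge-x$.} She arrived before $\sigma$. Otherwise $a_i+x\ge0$, so that $c_i<0$, and she would finish before time $0$ by Lemma \ref{lm:last}(i). She is thus counted in $X(\sigma)$. By Lemma \ref{lm:last}(ii), $X(\sigma)$ also counts $s$ customers who do finish before time $0$. Hence $X(0)-A\le X^*-s$.

\smallskip
\noindent\textbf{Case II: $\sigma<-x$.} She has $S_i>x$. Otherwise, at time $t=\max(a_i,\sigma)$, she would be present with $e_i(t)\le\max(c_i,\sigma+x)<0$, and would finish before time $0$ by Lemma \ref{lm:last}(i). Since she stays for at most $S_i+T_i$, she is counted in $B$. Hence $X(0)-A\le B$.

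\smallskip
This proves \eqref{eq:key}. By \eqref{eq:lln} and \eqref{eq:tau}, we have $A\lesssim\kappa-\delta$ and $B\lesssim\beta$, where
\[
\delta=\E[S-x;\,x<S\le\tau]>0,\qquad\beta=\E[S+T;\,x<S\le\tau].
\]
The minimality of $m$ now turns \eqref{eq:key} into
\[
m-\kappa\le\max\{m-\kappa,\ \beta\}-\delta.
\]
As $\delta>0$, this forces $m-\kappa<\beta$. Letting $x\uparrow\tau$ sends $\beta$ to zero, so $m\le\kappa$.

Finally, $X(0)/\lambda\le N[S+T]/\lambda$ is bounded in $L^2$, and hence uniformly integrable. By \eqref{eq:little},
\[
\limsup_{\lambda\to\infty}\E[S+W;\Serv]=\limsup_{\lambda\to\infty}\frac{\E[X(0)]}{\lambda}\le\kappa.
\]
Since $\E[S;\Serv]\to\kappa$ by \eqref{eq:tau} and \eqref{eq:ui}, the lemma follows.
\end{proof}

Because $W=T$ on $\Ab$, Lemma \ref{lm:wait} and \eqref{eq:ui} give
\[
\E\big|W-T\one_{\{S>\tau\}}\big|\le\E[W;\Serv]+\E[T;\Delta]\to0.
\]
Thus $\E[W;S\le\tau]\to0$. By the independence of $S$ and $T$, both $\E[W;S>\tau]$ and $\E[W]$ tend to $(1-G(\tau))/\theta$, and so does $\E[W;\Ab]=\E[W]-\E[W;\Serv]$. This includes part (d). Parts (b) and (c) follow on dividing by the probabilities of the conditioning events, since $\PP(\Serv)\to G(\tau)\in(0,1)$. \qed

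\section{Proof of Proposition \ref{prop:extra}}\label{app:extra}

Inequality \eqref{eq:NP} uses only the capacity constraint, so it holds for every discipline in steady state. Its left side is nonnegative, whence $\PP(\Serv)\le G(\tau)$. Together with \eqref{eq:lower}, this proves (i).

For (ii), keep the notation of the proof of Lemma \ref{lm:wait}. We have $X(0)\ge N[S\one_{\{S\le\tau\}}]-N[S\one_\Delta]$, and this lower bound, divided by $\lambda$, tends to $\kappa$ in probability. In Case I, however, $X(0)\le A+X^*-s$, and $A+X^*-s\lesssim\kappa-\delta$. Therefore $\PP(\sigma(0)\ge-x)\to0$.

Let $K$ count the customers with $a_i\ge-x$ and $c_i<0$ who ever wait. By Lemma \ref{lm:last}(i), $K=0$ when $\sigma(0)<-x$. Also, $K$ is at most the number of arrivals in $[-x,0)$. Integrating over the arrival time and applying the Cauchy--Schwarz inequality, we get
\[
\E[(x-S)^+;W>0]=\frac{\E[K]}{\lambda}\le\sqrt{(x^2+x/\lambda)\,\PP(\sigma(0)\ge-x)}\to0.
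\]
Hence $\PP(W>0,\,S\le y)\to0$ whenever $y<x<\tau$. Letting $y\uparrow\tau$ proves (ii). \qed

\end{document}
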